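\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\stmt}[1]{\medskip\noindent{\bf #1}}

\title{On paths of conjugates in dimension 1 and class $C^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

In dimension 1, changing coordinates amounts to choosing a new measure of length. For
example, let a group of subexponential growth act on a compact one-manifold, and let $\ell$
denote word length. The measure $\sum_g e^{-\eps\ell(g)}g_*(Leb)$ is finite, and in the
coordinate it defines the generators are $e^{\eps}$-Lipschitz. This observation of Navas
\cite[Th\'eor\`eme A]{Na}, based on a method of Deroin, gives no continuity for the new
derivatives. It leaves us with the following problem:

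\smallskip
\noindent{\em -- Starting from a $C^1$ action, can one deform the measure of length so that the
action stays $C^1$ all along and becomes isometric in the limit?}
\smallskip

The main result of \cite{Na} is a positive answer for nilpotent groups. In this Note we give a
short and elementary proof of it. All we use about finitely generated nilpotent groups is that
their growth is polynomial \cite{Wo}, and subexponential growth turns out to be enough.
Throughout, $X$ is either $[0,1]$ or $\mathbb{R}/\mathbb{Z}$. Actions preserve orientation and
need not be faithful.

\stmt{Theorem A.} Let $\Gamma$ be a finitely generated group of subexponential growth (for
instance, a nilpotent one) acting on $X$ by $C^1$ diffeomorphisms. There is a continuous path
$(\varphi_t)_{t\geq 0}$ of homeomorphisms of $X$, with $\varphi_0=Id$, such that for every
$g\in\Gamma$ the maps $\varphi_t g\varphi_t^{-1}$ form a continuous path in
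$\mathrm{Diff}^1_+(X)$. As $t\to\infty$, this path converges in the $C^1$ topology to the
identity if $X$ is the interval, and to the rotation by the rotation number of $g$ if $X$ is
the circle.

\medskip
For nilpotent $\Gamma$, the next two statements contain Th\'eor\`emes B and C of \cite{Na}.

\stmt{Theorem B.} For every $\eps>0$, an action as in Theorem A is topologically conjugate to
a $C^1$ action in which the generators and their inverses have derivative at most $e^{\eps}$.

\stmt{Theorem C.} Let $\Gamma$ be finitely generated and of subexponential growth. The space
of its actions by $C^1$ diffeomorphisms of the interval is path-connected. On the circle, every
such action is joined by a path to one whose image is a finite group of rotations. If the
abelianization of $\Gamma$ is torsion-free, as for $\mathbb{Z}^d$, then the space of actions on
the circle is path-connected too.

\medskip
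The proof in \cite{Na} distinguishes actions with and without finite orbits. It studies the
Lyapunov exponents of invariant measures, treats hyperbolic periodic points separately, and
solves a cohomological equation approximately. For this last step it uses a theorem of Moulin
Ollagnier and Pinchon \cite{MP}, and a quantitative variant that rests on bounded generation in
nilpotent groups (see also \cite{BN}). Parkhe \cite{Pa} obtained the nilpotent case of Theorem B
in another way, even for continuous actions, from a structure theorem for nilpotent dynamics.
The case of subexponential growth, which includes the $C^1$ actions of the
Grigorchuk--Mach\`{\i} group, was left open in \cite{Na}, and to our knowledge it is new. The
closest result is that of Kim, Matte Bon, de la Salle and Triestino \cite{KMST}, who reach the
conclusion of Theorem B after a blow-up of the action rather than a conjugacy.

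Our argument needs neither invariant measures nor periodic points. We take the open set of
points having a neighborhood all of whose images are short. This set is dense, and on it
derivatives grow slowly for an obvious reason. One explicit formula makes all derivatives equal
to 1 on its complement, and a second one then makes them close to 1 everywhere.

Several ingredients are borrowed. The translation into cocycles, the idea of flattening first,
the interpolation of logarithms of densities and the final deformation of angles come from
\cite{Na}. Section II combines the usual $C^1$ control of distortion (as in \cite{DKN}) with a
ping-pong count (as in \cite{GLW}). The weights in \S III are the moderate $\ell^1$-functions of
\cite{KMST}, whose polynomial version appears in \cite{Pa}. Our formula (\ref{flat}) plays the
part that Yoccoz's equivariant family plays in those two papers. Formula (\ref{max}) is the
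classical construction of sub-actions in ergodic optimization, which goes back to
Conze--Guivarc'h and Ma\~n\'e.

\head{I. Conjugacies via densities.}
Fix an action as in Theorem A and a finite symmetric generating set $\G$. Let $\ell(g)$ be the
word length of $g$, and let $b(n)$ be the number of elements of length at most $n$, so that
$b(n)=e^{o(n)}$. An {\em interval} is a nonempty open subinterval of $(0,1)$ or a nonempty proper
open arc of the circle, and $|J|$ is the length of $J$.

Call {\em density} an integrable function $\rho:X\to[0,\infty)$, with positive integral on every
interval, such that for each $g\in\Gamma$ there is a {\em continuous} function
$c_\rho(g):X\to\mathbb{R}$ with
\begin{equation}\label{dens}
(\rho\circ g)\,Dg=e^{c_\rho(g)}\rho .
\end{equation}
The set $\{\rho>0\}$ is then dense and invariant, and $c_\rho(g)$ is unique. By the chain rule,
it is enough to check (\ref{dens}) for $g\in\G$, and
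$$c_\rho(gh)=c_\rho(g)\circ h+c_\rho(h).$$

A density defines a homeomorphism $\varphi_\rho(x):=\int_0^x\rho\,\big/\int_X\rho$ of $X$.
By (\ref{dens}), we have $\int_{g(J)}\rho=\int_J e^{c_\rho(g)}\rho$ for every interval $J$. In the
new coordinate, this says that $\varphi_\rho g\varphi_\rho^{-1}$ is a $C^1$ diffeomorphism with
\begin{equation}\label{der}
\log D(\varphi_\rho\, g\,\varphi_\rho^{-1})=c_\rho(g)\circ\varphi_\rho^{-1}.
\end{equation}
Theorem B is therefore a consequence of the next statement, which is proved in \S II and \S III.

\stmt{Proposition (on almost invariant densities).} {\em For every $\eps>0$ there is a density
$\rho$ such that $\{\rho>0\}$ is open and $|c_\rho(s)|\leq 2\eps$ for all $s\in\G$.}

\head{II. On intervals that stay short.}
Given $\eps>0$, choose $\delta>0$ such that, for each $s\in\G$, the function $\log Ds$ varies by
at most $\eps$ on intervals of length less than $\delta$. Say that an interval $V$ {\em stays
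short} if $|g(V)|<\delta$ for all $g\in\Gamma$. The union $U$ of these intervals is open and
invariant. Put $Z:=X\setminus U$; if $X=[0,1]$, this set contains both endpoints.

\stmt{Lemma (on short intervals).} {\em The set $U$ is dense. For each compact set $K\subset U$
there is a constant $C_K$ such that $\log Dg\leq\eps\ell(g)+C_K$ on $K$ for all $g\in\Gamma$.}

\stmt{Proof.} If $V$ stays short, then by the chain rule $\log Dg$ varies by at most
$\eps\ell(g)$ on $V$. At some point of $V$ we have $Dg=|g(V)|/|V|\leq 1/|V|$. Hence
$\log Dg\leq\eps\ell(g)-\log|V|$ on $V$. Finitely many such intervals cover $K$, which gives the
second assertion.

Suppose that $Z$ contains an interval. Fix an integer $N\geq\max(2,2/\delta)$, and call
{\em cell} any interval $(i/N,(i+1)/N)$ that is contained in $Z$. An interval $V\subset Z$ does
not stay short, so it has an image of length at least $\delta$. This image lies in $Z$, so it
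contains a cell. Thus cells exist, and each of the two halves of each cell contains the image of
a cell under some element of $\Gamma$. Let $R$ bound the lengths of these finitely many
elements. By induction, each cell contains $2^n$ disjoint intervals of the form $g(J)$, with $J$
a cell and $\ell(g)\leq nR$. So $2^n\leq N\,b(nR)$ for all $n$, which contradicts subexponential
growth. \hfill$\square$

\head{III. On almost invariant densities.}
We first deal with $Z$, where we have no control on derivatives. For the non-integrable function
$1/\mathrm{dist}(\cdot,Z)$, the two sides of (\ref{dens}) agree asymptotically near $Z$ with
$c_\rho=0$. A slowly varying factor will make this function integrable.

\stmt{Lemma (on flattening).} {\em There is a density $\rho$, continuous and positive on $U$ and
zero on $Z$, such that $c_\rho(s)$ vanishes on $Z$ for all $s\in\G$.}

\stmt{Proof.} If $Z$ is empty, take $\rho=1$. Otherwise the components of $U$ are intervals
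$I_1,I_2,\ldots$ permuted by $\Gamma$. We give them weights $w(I)>0$ such that, for all $s\in\G$,
\begin{equation}\label{weights}
\sum_I\frac1{w(I)}<\infty,\qquad
\frac{w(s(I))}{w(I)}\to1\ \mbox{ as $I$ leaves every finite set of components.}
\end{equation}
To do so, let $m(I):=\min\{k+\ell(g): I=g(I_k)\}$. A generator changes $m(I)$ by at most 1, and
at most $n\,b(n)$ components have $m(I)\leq n$. So $w(I):=F(m(I))$ works for any $F>0$ with
$$\sum_{n\geq1}\frac{n\,b(n)}{F(n)}<\infty,\qquad \frac{F(n+1)}{F(n)}\to1 .$$
For polynomial growth, hence for nilpotent groups, $F(n)$ can be a large power of $n$. In general,
set $1/F(n):=\max_{j\geq1}a_je^{-n/j}$, where $a_j>0$ is defined by
$a_j\sum_n n\,b(n)e^{-n/j}=2^{-j}$. Summability is clear. Each fixed index $j$ loses to $j+1$ for
large $n$, so the maximum is attained at an index $j(n)\to\infty$, and
$1\leq F(n+1)/F(n)\leq e^{1/j(n)}$.

Now let $\rho:=0$ on $Z$, and for $x$ in a component $I$ put
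\begin{equation}\label{flat}
\rho(x):=\frac{1}{d(x)L(x)^2},\qquad\mbox{where}\quad
d(x):=\mathrm{dist}(x,Z),\quad L(x):=w(I)+\log\frac1{d(x)} .
\end{equation}
This function is continuous and positive on the dense set $U$. It is integrable by
(\ref{weights}), because
$$\int_I\rho=2\int_0^{|I|/2}\frac{dr}{r\,(w(I)+\log(1/r))^2}
=\frac{2}{w(I)+\log(2/|I|)}\leq\frac2{w(I)} .$$
For $s\in\G$ and $x\in U$ we have
$$\frac{\rho(sx)\,Ds(x)}{\rho(x)}=\frac{Ds(x)\,d(x)}{d(sx)}\cdot\Big(\frac{L(x)}{L(sx)}\Big)^2 .$$
It remains to see that both factors tend to 1 as $d(x)\to0$. Indeed, the logarithm of their
product then extends continuously by 0 on $Z$.

Since $Z$ is invariant and $Ds$ is uniformly continuous, the mean value theorem between $x$ and
a nearest point of $Z$ gives $d(sx)\leq(1+o(1))\,Ds(x)\,d(x)$. The same argument for $s^{-1}$ at
the point $sx$ gives the reverse inequality. This settles the first factor.

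For the second, fix $\eta>0$. By (\ref{weights}), $|w(s(I))-w(I)|\leq\eta\,w(I)$ for all but
finitely many $I$. Moreover, $\log d(sx)-\log d(x)$ is bounded, as $s$ is bi-Lipschitz. Hence
$|L(sx)-L(x)|\leq\eta L(x)+C_\eta$ on $U$ for some constant $C_\eta$. Since $L(x)\to\infty$ as
$d(x)\to0$ and $\eta$ is arbitrary, $L(sx)/L(x)\to1$. \hfill$\square$

\stmt{Proof of the Proposition.} Let $\rho$ be given by the last lemma, and write $c:=c_\rho$.
We claim that there is a constant $C$ such that
\begin{equation}\label{growth}
c(g)\leq\eps\ell(g)+C\quad\mbox{on $X$, for all } g\in\Gamma .
\end{equation}
The set $K$ of points at which $c(s)\geq\eps$ for some $s\in\G$ is compact and contained in $U$.
Write $g=s_{n-1}\cdots s_0$ with $s_k\in\G$ and $n=\ell(g)$. Given $x_0\in X$, let
$x_{k+1}:=s_k(x_k)$, so that
$$c(g)(x_0)=\sum_{k=0}^{n-1}c(s_k)(x_k).$$
Each term with $x_k\notin K$ is at most $\eps$. If there are other terms, let $i\leq j$ be the
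first and last of their indices, and let $h:=s_{j-1}\cdots s_i$. The term of index $j$ is at most
$\max_{s\in\G}\|c(s)\|_\infty$. By (\ref{dens}) and the lemma on short intervals, the terms with
$i\leq k<j$ add up to
$$c(h)(x_i)=\log Dh(x_i)+\log\frac{\rho(x_j)}{\rho(x_i)}
\leq\eps(j-i)+C_K+2\max_K|\log\rho| .$$
This proves (\ref{growth}). Now define
\begin{equation}\label{max}
u:=\max_{g\in\Gamma}\big[c(g)-2\eps\ell(g)\big].
\end{equation}
The identity contributes 0, and by (\ref{growth}) the elements with $\ell(g)>C/\eps$ contribute
negative values. So $u$ is the maximum of finitely many continuous functions on $X$. For
$s\in\G$, the cocycle relation gives
$$u\circ s+c(s)=\max_{g}\big[c(gs)-2\eps\ell(g)\big]=\max_g\big[c(g)-2\eps\ell(gs^{-1})\big],$$
which differs from $u$ by at most $2\eps$. Thus $e^u\rho$ is a density, positive exactly on $U$,
and $c_{e^u\rho}(s)=c(s)+u\circ s-u$ is at most $2\eps$ in absolute value. \hfill$\square$

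\head{IV. On path-connectedness.}
It remains to join the densities we have found.

\stmt{Proof of Theorem A.} Let $\rho_0:=1$. For $n\geq1$, let $\rho_n$ be given by the
Proposition for $\eps=1/(2n)$. The sets $U_n:=\{\rho_n>0\}$ are open, dense and invariant.
Multiplying a density by the indicator function of such a set gives a density with the same
cocycle, so we may assume that $U_{n+1}\subset U_n$. We go from $\rho_n$ to $\rho_{n+1}$ along two
consecutive arcs, each parametrized by $\theta\in[0,1]$:
$$(1-\theta)\rho_n+\theta\rho_n\mathbf{1}_{U_{n+1}},\qquad\mbox{then}\qquad
\rho_n^{1-\theta}\rho_{n+1}^{\theta}\mathbf{1}_{U_{n+1}} .$$
(The first is needed because $U_n\setminus U_{n+1}$ may have positive measure.) These functions
are positive on $U_{n+1}$ and bounded by $\rho_n+\rho_{n+1}$, so they are integrable and vary
continuously in $L^1$. They satisfy (\ref{dens}), with the cocycles $c_{\rho_n}$ and
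$(1-\theta)c_{\rho_n}+\theta c_{\rho_{n+1}}$ respectively.

Concatenating the arcs, we get a path of densities $(\rho_t)_{t\geq0}$ for which
$\varphi_t:=\varphi_{\rho_t}$ and each $c_{\rho_t}(g)$ vary continuously in the uniform topology.
Moreover, $c_{\rho_t}(g)\to0$ uniformly as $t\to\infty$ for $g\in\G$, and hence for all
$g\in\Gamma$. By (\ref{der}), the path $g_t:=\varphi_tg\varphi_t^{-1}$ is continuous in
$\mathrm{Diff}^1_+(X)$, and $Dg_t\to1$ uniformly.

On the interval, this gives $g_t\to Id$. On the circle, the rotation number of $g_t$ does not
depend on $t$, so the maps $g_t$ have lifts $\tilde g_t$ with a common translation number $\tau$.
The periodic function $\tilde g_t(x)-x$ takes the value $\tau$ somewhere, and its derivative tends
uniformly to 0. So $g_t$ converges to the rotation by $\tau$. \hfill$\square$

\stmt{Proof of Theorem C.} Theorem A, with $[0,\infty]$ as parameter interval, joins every action
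on the interval to the trivial one. On the circle, it joins every action to a homomorphism
$\Gamma\to\mathbb{R}/\mathbb{Z}$. This factors through the abelianization $\mathbb{Z}^r\oplus T$,
where $T$ is finite. Move the images of a basis of $\mathbb{Z}^r$ continuously to 0, keeping the
restriction to $T$ fixed. The final action factors through $T$, and it is trivial if $T$ is.
\hfill$\square$

\head{V. Some final comments.}
The proof also identifies exactly which actions can be deformed in this way. Two points are
{\em $(n,\eta)$-separated} if some element of length at most $n$ takes them to points at distance
at least $\eta$. Let $S(n,\eta)$ be the largest size of a set of pairwise $(n,\eta)$-separated
points. The {\em entropy} of the action \cite{GLW} is
$\sup_{\eta>0}\limsup_n\frac1n\log S(n,\eta)$. By uniform continuity, it is invariant under
topological conjugacy.

\stmt{Proposition (on zero entropy).} {\em An action of a finitely generated group by $C^1$
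diffeomorphisms of $X$ satisfies the conclusion of Theorem A if and only if its entropy is zero.}

\stmt{Proof.} If the generators are $e^\eps$-Lipschitz, then $(n,\eta)$-separated points are at
distance at least $\eta e^{-\eps n}$, so the entropy is at most $\eps$. This proves necessity.

Conversely, suppose the entropy is zero. If $g_1(J),\ldots,g_r(J)$ are disjoint images of an
interval $J$, with $\ell(g_i)\leq n$, then the images of its midpoint are $(n,|J|/2)$-separated.
So $r\leq e^{o(n)}$ for each fixed $J$. This bound can replace the growth of $\Gamma$ in the two
places where we used it. In \S II, at least $2^n/N$ of the disjoint intervals are images of a
single cell, which is again impossible. In \S III, the bound shows that each orbit in the set of
components of $U$ has subexponential growth. By \cite[Proposition 2.2]{KMST}, a countable
$\Gamma$-set with this property carries a positive summable function $\nu$ such that, for each
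$s\in\Gamma$, we have $\nu(s(I))/\nu(I)\to1$ as $I$ leaves every finite set. Then $w:=1/\nu$
satisfies (\ref{weights}). \hfill$\square$

\stmt{Remark.} Navas \cite{Na} asks whether every $C^1$ action without resilient orbits has
conjugates arbitrarily close to isometric actions. A theorem of Hurder \cite{Hu}, recalled in
\cite{Na}, states that such an action has zero entropy. Granting that theorem, which we neither
reprove nor use elsewhere, the last proposition gives a positive answer in the $C^1$ topology.

\end{document}
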